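\documentclass[12pt,leqno,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{para}{}[section]
\newtheorem{definition}[para]{Definition}
\newtheorem{definitions}[para]{Definitions}
\theoremstyle{plain}
\newtheorem{theorem}[para]{Theorem}
\newtheorem{lemma}[para]{Lemma}
\newtheorem{proposition}[para]{Proposition}
\newtheorem{corollary}[para]{Corollary}
\newtheorem*{sepThm}{Theorem \ref{sep}}
\newtheorem*{nonsepThm}{Theorem \ref{nonsep}}
\newtheorem*{hakenThm}{Theorem \ref{vol645}}
\newtheorem*{cuspThm}{Theorem \ref{vol506}}
\newtheorem*{cupThm}{Theorem \ref{vol308}}
\numberwithin{equation}{para}

\newcommand{\cut}{\,\backslash\backslash\,}
\newcommand{\chibar}{\bar\chi}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Hg}{Hg}
\DeclareMathOperator{\kish}{kish}
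\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Tunnel numbers, incompressible surfaces and hyperbolic volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Culler, DeBlois and Shalen that a
closed simple $3$-manifold of large Heegaard genus, split along a well-chosen
separating incompressible surface, has either an acylindrical side or
non-empty kishkes on both sides. The proof is an intermediate value argument
for the tunnel number of one side. It shows that in the second case the
kishkes carry the whole Euler characteristic of each side. We also recover
their theorem on non-separating surfaces and their three volume bounds.
\end{abstract}

\maketitle

\section{Introduction}

We write $M\cut S$ for the result of splitting a $3$-manifold $M$ open along
a surface $S$, and $\Hg(M)$ for the Heegaard genus of $M$. The negative of
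the Euler characteristic is denoted $\chibar$.

Culler, DeBlois and Shalen \cite{CDS} showed that when a closed Haken
hyperbolic manifold $M$ has large Heegaard genus, an incompressible surface
$S$ can be chosen so that $M\cut S$ is not made up entirely of $I$-bundles
and solid tori. From this they obtained lower bounds for volume. Our purpose
is to give a simpler proof. The statements use the following terms from their
paper.

\begin{definitions}\label{defs}
A compact, connected, orientable $3$-manifold is \emph{simple} if it is
irreducible and boundary-irreducible, its fundamental group contains no copy
of $\Z\times\Z$, and this group is infinite when the manifold is closed.

Suppose that $X$ is simple and has boundary. A properly embedded annulus in
$X$ is \emph{essential} if it is $\pi_1$-injective and not boundary-parallel,
and $X$ is \emph{acylindrical} if there is no such annulus. The
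characteristic submanifold $\Sigma_X$ \cite{JS,Jo} has a frontier consisting
of essential annuli. Its components are solid tori, and $I$-bundles whose
intersection with $\partial X$ is the associated $\partial I$-bundle. Those
components of $\overline{X-\Sigma_X}$ with $\chibar>0$ make up the
\emph{kishkes}, or guts, $\kish(X)$. The kishkes of a disjoint union are
taken one component at a time.
\end{definitions}

\begin{definition}
A closed simple $3$-manifold is \emph{$(g,h)$-small} if none of its connected
closed incompressible surfaces has genus less than $h$, and none of the
separating ones has genus less than $g$.
\end{definition}

\begin{sepThm}
Let $M$ be a closed, simple, $(g,\frac g2+1)$-small $3$-manifold with
$\Hg(M)\ge g+4$. If $M$ has a separating connected closed incompressible
surface of genus $g$, then it has such a surface $S$ for which either
\begin{enumerate}
\item some component of $M\cut S$ is acylindrical, or
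\item both components $B$ of $M\cut S$ satisfy $\chibar(\kish(B))=g-1$.
\end{enumerate}
\end{sepThm}

The main topological result of \cite{CDS}, Theorem 5.8 there, has the same
hypotheses, with the weaker conclusion $\kish(B)\ne\emptyset$ in (2).

Our proof follows a single integer. For a side $X$ of a separating
incompressible surface of genus $g$, let $t(X)$ be the number of arcs that
must be drilled out of $X$ to leave a handlebody. The hypothesis on $\Hg(M)$
makes the values of $t$ on the two sides add up to at least $4$. A side with
$t\ge2$ satisfies $\chibar(\kish)=g-1$, and splitting it along an essential
annulus produces a side of a new surface while lowering $t$ by at most $1$.
So we split until we reach an acylindrical side or the value $t=2$. In the
latter case both sides have $t\ge2$. The same argument gives a statement with
no smallness hypothesis, Theorem \ref{general}, in which the surface may be
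disconnected.

Several ingredients come from \cite{CDS}: recognizing handlebodies by their
Euler characteristic (Proposition 2.3 there), paying one handle for an
$I$-bundle or an annulus (the proofs of Theorem 3.2 and Lemma 4.4), and
splitting along annuli until Haken finiteness intervenes (Section 5). In that
paper the splittings are recorded in a maximal ``layering'' of $M$ by
``shallow'' submanifolds. One has to classify the layers, prove that they can
be reversed, analyze the two ends, and show that books of $I$-bundles are
shallow. What is new here is that the inequality $t\ge2$ can replace this
structure theory. The descent runs in one direction only, and a single Euler
characteristic count, Proposition \ref{key}, deals with annuli and kishkes
together. The results of \cite{CDS} have been applied in \cite{DS,GS,DS2},
but we know of no other proof of them.

The same count gives \cite[Theorem 3.2]{CDS} at once.

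\begin{nonsepThm}
Let $M$ be a closed, simple, $(2g-1,g)$-small $3$-manifold, and let
$S\subset M$ be a non-separating connected closed incompressible surface of
genus $g$. If $\chibar(\kish(M\cut S))<2g-2$, then $\Hg(M)\le2g+1$.
\end{nonsepThm}

In Section \ref{sec:vol} we deduce the geometric results of \cite{CDS}, which
are Theorems 6.5, 6.7 and 6.8 there.

\begin{hakenThm}
If a closed orientable hyperbolic $3$-manifold $M$ with $\Hg(M)\ge6$ has a
connected closed incompressible surface of genus $2$, then $\vol M>6.45$.
\end{hakenThm}

\begin{cuspThm}
If $M$ is a one-cusped, complete, orientable hyperbolic $3$-manifold of
finite volume with $\dim H_1(M;\Z_2)\ge6$, then $\vol M>5.06$.
\end{cuspThm}

\begin{cupThm}
If $M$ is a closed orientable hyperbolic $3$-manifold with
$\dim H_1(M;\Z_2)\ge4$, and the cup product
$H^1(M;\Z_2)\otimes H^1(M;\Z_2)\to H^2(M;\Z_2)$ has rank at most $1$, then
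$\vol M>3.08$.
\end{cupThm}

These deductions follow \cite{CDS} and rest on the same outside results, with
one shortcut. For Theorem \ref{vol506} we estimate volume in the Dehn filling
where a surface is found, so we need no theorem on the persistence of
incompressible surfaces under filling. No result of \cite{CDS} is assumed
anywhere below.

\section{Topological preliminaries}

\begin{para}\label{standard}
Topological arguments take place in the PL category, with the terminology of
\cite{He}. Handlebodies are orientable, and a ball is a handlebody. A
non-empty closed orientable surface in a $3$-manifold is
\emph{incompressible} if each of its components is $\pi_1$-injective and is
not a sphere.

Two elementary facts will be used repeatedly. First, if an irreducible
orientable $3$-manifold is split along disjoint properly embedded disks,
$\pi_1$-injective annuli or closed incompressible surfaces, then the
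resulting components are irreducible and $\pi_1$-injective. Second, a
compact, connected, orientable, irreducible $3$-manifold $V$ other than a
ball has no sphere in its boundary, so that
$\chibar(V)=\frac12\chibar(\partial V)\ge0$.
\end{para}

\begin{para}\label{haken}
By a \emph{product} we mean a manifold homeomorphic to $F\times I$, with $F$
a connected closed surface. Let $M$ be a closed simple $3$-manifold. Haken's
finiteness theorem \cite[Lemma 13.2]{He} provides an integer $h(M)$ such
that, if a closed incompressible surface $T\subset M$ has more than $h(M)$
components, then two of them cobound a product component of $M\cut T$.
Deleting one of these two from $T$ does not change the number of non-product
components of $M\cut T$. Hence, for every closed incompressible $T$, at most
$h(M)+1$ components of $M\cut T$ are not products.
\end{para}

\begin{definition}
Let $X$ be a compact orientable $3$-manifold, possibly disconnected or empty,
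with no closed component. A \emph{tunnel system} for $X$ is a family of
disjoint properly embedded arcs whose exterior in $X$ is a disjoint union of
handlebodies. The \emph{tunnel number} $t(X)$ is the least number of arcs in
a tunnel system.
\end{definition}

Tunnel systems exist: take the co-cores of the $2$-handles in a handle
decomposition without $3$-handles. The tunnel number is additive over
components, and it vanishes exactly when every component is a handlebody.

The first lemma is the familiar amalgamation of Heegaard splittings
\cite{Sch}.

\begin{lemma}\label{amalgam}
Suppose that a closed surface divides a closed orientable $3$-manifold $M$
into connected submanifolds $X$ and $Y$, and is the boundary of each. Then
\[
\Hg(M)\le\chibar(X)+1+t(X)+t(Y).
\]
\end{lemma}

\begin{proof}
Let $U\subset X$ and $V\subset Y$ be regular neighborhoods of smallest tunnel
systems. After an isotopy of $X$ they are disjoint. Then
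$H=\overline{X-U}\cup V$ and $H'=\overline{Y-V}\cup U$ are each obtained by
attaching $1$-handles to a handlebody, so they form a Heegaard splitting of
$M$. Drilling an arc and attaching a $1$-handle each raise $\chibar$ by $1$.
The genus of $H$ is therefore $\chibar(H)+1=\chibar(X)+t(X)+t(Y)+1$.
\end{proof}

\begin{definition}
Let $X$ be a compact, connected, orientable $3$-manifold with boundary. A
\emph{spanning $I$-bundle} in $X$ is a submanifold $P$ which is an $I$-bundle
over a compact connected surface $F$, such that $P\cap\partial X$ is the
associated $\partial I$-bundle. The frontier of $P$ consists of the annuli
lying over $\partial F$.
\end{definition}

A regular neighborhood of a properly embedded annulus is an example, with $F$
an annulus.

\begin{lemma}\label{fiber}
If $P$ is a spanning $I$-bundle in $X$, then $t(X)\le t(\overline{X-P})+1$.
\end{lemma}

\begin{proof}
Let $F_0$ be the base $F$ with a small open disk removed from its interior.
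Drilling an interior fiber out of $P$ leaves the $I$-bundle over $F_0$. If
$F$ is closed, then $P=X$, and since the bundle over $F_0$ is a handlebody we
have $t(X)\le1$.

Otherwise put $K=\overline{X-P}$, and choose a smallest tunnel system for
$K$, with exterior $E$. An isotopy of $K$ moves the ends of the arcs off the
annuli $K\cap P$, so that the arcs are properly embedded in $X$. Add to them
one interior fiber of $P$. The exterior of this family in $X$ is the union of
$E$ and the $I$-bundle over $F_0$. Since $F$ is connected, $F_0$ is obtained
from a collar of $\partial F$ by attaching bands. The bundle over the collar
merely thickens $E$ along $K\cap P$, and the bundle over each band is a
$1$-handle. The exterior is thus obtained from a disjoint union of
handlebodies by attaching $1$-handles, and is a handlebody.
\end{proof}

\section{Minimal blocks and \texorpdfstring{$I$}{I}-bundles}

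Throughout this section, $M$ is a closed simple $3$-manifold that contains a
closed incompressible surface.

\begin{definition}\label{block}
A \emph{block} is a compact connected $3$-dimensional submanifold of $M$
whose boundary, which may be disconnected, is non-empty and incompressible in
$M$. Let $m=m(M)$ be the least value of $\chibar$ on blocks, and call a block
$X$ \emph{minimal} if $\chibar(X)=m$. We write $X^*=\overline{M-X}$.
\end{definition}

A regular neighborhood of a connected closed incompressible surface is a
block, so $m$ is defined. Every block $X$ is simple and $\pi_1$-injective in
$M$, and
\begin{equation}\label{genus}
\chibar(X)=\sum_F(\operatorname{genus}F-1),
\end{equation}
where $F$ runs over the components of $\partial X$. As $M$ has no
incompressible torus, $m\ge1$.

If $X$ is a minimal block, then the components of $X^*$ are blocks, and their
values of $\chibar$ add up to $\frac12\chibar(\partial X)=m$. So $X^*$ is
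connected, and is itself a minimal block. Lemma \ref{amalgam} gives
\begin{equation}\label{sum}
t(X)+t(X^*)\ge\Hg(M)-m-1\qquad\text{for every minimal block }X.
\end{equation}

\begin{lemma}\label{compress}
Let $V\subset M$ be a compact, connected, irreducible, $\pi_1$-injective
$3$-dimensional submanifold with non-empty boundary. If $V$ is not a
handlebody, then $\chibar(V)\ge m$, and equality holds only if $V$ is a
minimal block.
\end{lemma}

\begin{proof}
We use induction on $\chibar(V)\ge0$. If $V$ is boundary-irreducible, it is a
block and there is nothing to prove. Otherwise split $V$ along an essential
disk. This lowers $\chibar$ by $1$. No resulting component is a ball, because
the disk is essential and $V$ is not a solid torus, so each has
$\chibar\ge0$. Some component $V'$ is not a handlebody, since $V$ is not.
Then $\chibar(V')\le\chibar(V)-1$, and $\chibar(V')\ge m$ by induction. Hence
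$\chibar(V)>m$.
\end{proof}

\begin{proposition}\label{key}
Let $X$ be a minimal block with $t(X)\ge2$. Let $P$ be a spanning $I$-bundle
in $X$ with $\chibar(P)\ge0$ whose frontier annuli are $\pi_1$-injective.
Then $\chibar(P)=0$, and some component $X'$ of $\overline{X-P}$ is a minimal
block with $t(X')\ge t(X)-1$.
\end{proposition}

\begin{proof}
Put $K=\overline{X-P}$. Each component of $K$ is irreducible and
$\pi_1$-injective in $M$. It contains a frontier annulus of $P$, so it is not
a ball and has $\chibar\ge0$. By Lemma \ref{fiber} we have
$t(K)\ge t(X)-1\ge1$, so some component $X'$ of $K$ is not a handlebody.
Lemma \ref{compress} now gives
\[
m\le\chibar(X')\le\chibar(K)=m-\chibar(P)\le m .
\]
Equality holds throughout. Thus $\chibar(P)=0$, and $X'$ is a minimal block
by the equality case of that lemma. Every other component of $K$ has
$\chibar=0<m$, and is a handlebody by the same lemma. Therefore
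$t(X')=t(K)\ge t(X)-1$.
\end{proof}

\begin{corollary}\label{full}
A minimal block $X$ with $t(X)\ge2$ satisfies $\chibar(\kish(X))=m$.
\end{corollary}

\begin{proof}
By \ref{standard}, all components of $\Sigma_X$ and of
$\overline{X-\Sigma_X}$ have $\chibar\ge0$. They meet along annuli, so
$\chibar(\kish(X))=m-\chibar(\Sigma_X)$. The solid torus components of
$\Sigma_X$ have $\chibar=0$, and by Proposition \ref{key} so do the
$I$-bundle components.
\end{proof}

\section{Non-separating surfaces}

\begin{theorem}\label{nonsep}
Let $M$ be a closed, simple, $(2g-1,g)$-small $3$-manifold, and let
$S\subset M$ be a non-separating connected closed incompressible surface of
genus $g$. If $\chibar(\kish(M\cut S))<2g-2$, then $\Hg(M)\le2g+1$.
\end{theorem}

\begin{proof}
The boundary of a block either is a connected separating surface, of genus at
least $2g-1$, or has two or more components, each of genus at least $g$. By
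\eqref{genus}, every block has $\chibar\ge2g-2$. Hence $m=2g-2$, and a
regular neighborhood $X$ of $S$ is a minimal block. Lemma \ref{fiber} with
$P=X$ gives $t(X)\le1$. Corollary \ref{full}, applied to $X^*\cong M\cut S$,
gives $t(X^*)\le1$. By \eqref{sum}, $\Hg(M)\le m+3=2g+1$.
\end{proof}

\section{Separating surfaces}

\begin{theorem}\label{general}
Let $M$ be a closed simple $3$-manifold that contains a closed incompressible
surface, and let $m=m(M)$. If $\Hg(M)\ge m+5$, then there is a minimal block
$X$ such that either $X$ is acylindrical or
$\chibar(\kish(X))=\chibar(\kish(X^*))=m$.
\end{theorem}

\begin{proof}
By \eqref{sum}, every minimal block $X$ satisfies $t(X)+t(X^*)\ge4$. In
particular there is a minimal block $X_0$ with $t(X_0)\ge2$.

Suppose that a minimal block $X_i$ with $t(X_i)\ge2$ has been chosen. If
$X_i$ is acylindrical, we are done. If $t(X_i)=2$, then $t(X_i^*)\ge2$, and
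we are done by Corollary \ref{full}. Otherwise $t(X_i)\ge3$ and $X_i$
contains an essential annulus $A_i$. Proposition \ref{key}, applied to a
regular neighborhood of $A_i$, gives a minimal block $X_{i+1}\subset X_i-A_i$
with $t(X_{i+1})\ge2$. By removing a boundary collar from $X_{i+1}$ we
arrange that it lies in the interior of $X_i$.

It remains to see that this process stops. Let $W_i$ be the component of
$\overline{X_i-X_{i+1}}$ containing $A_i$. Its boundary includes a component
of $\partial X_i$ and, because $X_i$ is connected, a component of
$\partial X_{i+1}$. If $W_i$ were a product, both curves of $\partial A_i$
would therefore lie in the same end of it. But a properly embedded
$\pi_1$-injective annulus in $F\times I$ with boundary in $F\times\{1\}$ is
parallel into $F\times\{1\}$ \cite[Corollary 3.2]{Wa}, whereas $A_i$ is
essential in $X_i$. So $W_i$ is not a product. If $X_n$ is defined, then
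$W_0,\dots,W_{n-1}$ are distinct non-product components of
$M\cut(\partial X_0\cup\dots\cup\partial X_n)$, and \ref{haken} gives
$n\le h(M)+1$.
\end{proof}

\begin{theorem}\label{sep}
Let $M$ be a closed, simple, $(g,\frac g2+1)$-small $3$-manifold with
$\Hg(M)\ge g+4$. If $M$ has a separating connected closed incompressible
surface of genus $g$, then it has such a surface $S$ for which either
\begin{enumerate}
\item some component of $M\cut S$ is acylindrical, or
\item both components $B$ of $M\cut S$ satisfy $\chibar(\kish(B))=g-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{genus} and smallness, a block has $\chibar\ge g$ if its boundary is
disconnected, and $\chibar\ge g-1$ if its boundary is connected. Either side
of the given surface has $\chibar=g-1$. So $m=g-1$, and the boundary of every
minimal block is connected and of genus $g$. Since $\Hg(M)\ge m+5$, we may
take $S=\partial X$, with $X$ as in Theorem \ref{general}.
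\end{proof}

\begin{corollary}\label{genustwo}
If a closed simple $3$-manifold $M$ with $\Hg(M)\ge6$ has a connected closed
incompressible surface of genus $2$, then it has such a surface $S$ for which
either some component of $M\cut S$ is acylindrical or
$\chibar(\kish(M\cut S))\ge2$.
\end{corollary}

\begin{proof}
Having no incompressible torus, $M$ is $(2,2)$-small. If some incompressible
surface of genus $2$ separates, apply Theorem \ref{sep}. If none does, then
$M$ is $(3,2)$-small, and Theorem \ref{nonsep} shows that the given surface
has $\chibar(\kish(M\cut S))\ge2$.
\end{proof}

\section{Volume bounds}\label{sec:vol}

\begin{para}\label{inputs}
Hyperbolic manifolds in this section are orientable and three-dimensional.
The closed ones are simple and aspherical. Put $r(M)=\dim H_1(M;\Z_2)$, and
note that $\Hg(M)\ge r(M)$ for closed $M$. A group is \emph{$3$-free} if any
three of its elements generate a free group. We write $DX$ for the double of
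$X$ and $\|\cdot\|$ for the Gromov norm. The volumes of the regular ideal
tetrahedron and octahedron are $v_3$ and $v_8=3.66\ldots$. We quote the
following results.
\begin{enumerate}
\item[(a)] If $S$ is a closed incompressible surface in a closed hyperbolic
manifold $M$, then
\[
\vol M\ge\tfrac12v_3\|D(M\cut S)\|\ge v_8\,\chibar(\kish(M\cut S))
\]
\cite[Corollary 2.2 and Theorem 9.1]{AST}.
\item[(b)] By Thurston's hyperbolization theorem, an acylindrical block $X$
has a hyperbolic metric with totally geodesic boundary, whose volume is
$\frac12v_3\|DX\|$ (see \cite[Section 2]{AST}). Every compact hyperbolic
manifold with non-empty totally geodesic boundary has volume greater than
$6.45$ \cite{KM}.
\item[(c)] If $M$ is closed and simple and $r(M)\ge6$, then either $\pi_1(M)$
is $3$-free or $M$ has a connected closed incompressible surface of genus $2$
\cite[Proposition 8.1, with $k=3$]{CS2}.
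\item[(d)] Let $M$ be a one-cusped hyperbolic manifold of finite volume. All
but finitely many Dehn fillings of its compact core are hyperbolic, with
volume less than $\vol M$ \cite{Th,NZ}. If infinitely many distinct fillings
have $3$-free fundamental group, then $\vol M>5.06$
\cite[Theorem 1.3]{CS1}.
\item[(e)] A closed hyperbolic manifold with $3$-free fundamental group has
volume greater than $3.08$ \cite[Corollary 9.3]{ACS}.
\item[(f)] Let $M$ be a closed aspherical $3$-manifold whose cup product
$H^1(M;\Z_2)\otimes H^1(M;\Z_2)\to H^2(M;\Z_2)$ has rank $c$. Then every
connected double cover $\widetilde M$ satisfies
$r(\widetilde M)\ge2r(M)-1-c$ \cite[Proposition 3.5]{CS1}.
\end{enumerate}
\end{para}

\begin{theorem}\label{vol645}
If a closed orientable hyperbolic $3$-manifold $M$ with $\Hg(M)\ge6$ has a
connected closed incompressible surface of genus $2$, then $\vol M>6.45$.
\end{theorem}

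\begin{proof}
Take $S$ as in Corollary \ref{genustwo}. If $M\cut S$ has an acylindrical
component $X$, then $DX$ is a component of $D(M\cut S)$, and (a) and (b) give
$\vol M\ge\frac12v_3\|DX\|>6.45$. Otherwise (a) gives $\vol M\ge2v_8>7.32$.
\end{proof}

Together with (c), this has the following consequence.

\begin{corollary}\label{free}
If $M$ is a closed orientable hyperbolic $3$-manifold with $r(M)\ge6$, then
either $\pi_1(M)$ is $3$-free or $\vol M>6.45$.\qed
\end{corollary}

\begin{theorem}\label{vol506}
If $M$ is a one-cusped, complete, orientable hyperbolic $3$-manifold of
finite volume with $\dim H_1(M;\Z_2)\ge6$, then $\vol M>5.06$.
\end{theorem}

\begin{proof}
Let $N$ be the compact core of $M$. By duality, the map
$H_1(\partial N;\Z_2)\to H_1(N;\Z_2)$ has a non-zero kernel. So there is a
basis $\lambda,\mu$ of $H_1(\partial N;\Z)$ with $\lambda$ trivial in
$H_1(N;\Z_2)$. The filling $M_n$ along $\lambda+2n\mu$ then has
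$r(M_n)=r(M)\ge6$. By (d), for all $n$ beyond some $n_0$ it is hyperbolic and
$\vol M_n<\vol M$. If $\pi_1(M_n)$ is $3$-free for every $n>n_0$, then (d)
gives $\vol M>5.06$. If not, Corollary \ref{free} gives
$\vol M>\vol M_n>6.45$ for some $n>n_0$.
\end{proof}

\begin{theorem}\label{vol308}
If $M$ is a closed orientable hyperbolic $3$-manifold with
$\dim H_1(M;\Z_2)\ge4$, and the cup product
$H^1(M;\Z_2)\otimes H^1(M;\Z_2)\to H^2(M;\Z_2)$ has rank at most $1$, then
$\vol M>3.08$.
\end{theorem}

\begin{proof}
By (e) we may assume that three elements of $\pi_1(M)$ generate a non-free
group. As $r(M)\ge4$, some surjection $\pi_1(M)\to\Z_2$ kills all three. For
the corresponding double cover $\widetilde M$, the group
$\pi_1(\widetilde M)$ is not $3$-free, and $r(\widetilde M)\ge8-1-1=6$ by
(f). Corollary \ref{free} gives $2\vol M=\vol\widetilde M>6.45$, so that
$\vol M>3.08$.
\end{proof}

\end{document}
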